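\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{observation}{Observation}

\title{Reconfiguring Undirected Paths with One Depth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A simple path with $k$ edges can travel through an undirected graph by repeatedly growing at one end and shrinking at the other. Demaine et al.\ proved that testing whether it can get from one given position to another is fixed-parameter tractable in $k$. We give a shorter, self-contained proof. After a single depth-first search, we replace all the deep vertices by one path and delete surplus copies of subtrees. This leaves an equivalent instance whose size is bounded by a function of $k$, and for every fixed $k$ it takes linear time.
\end{abstract}

\section{Introduction}

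We study the motion of a simple path with $k$ edges in an undirected graph. In one move the path advances by an edge at either end and withdraws by an edge at the other, and it must remain simple. The \emph{path reconfiguration decision problem} asks whether such moves can carry a start path $P$ to a goal path $Q$. A search through all positions of the path answers the question, but an $n$-vertex graph may have $\Omega(n^{k+1})$ positions. The main theorem of Demaine, Eppstein, Hesterberg, Jain, Lubiw, Uehara, and Uno~\cite{DEHJLUU} is that the problem is nevertheless fixed-parameter tractable in $k$.

Their proof starts from two facts. A graph without long paths has bounded tree-depth, and can be shrunk by deleting repeated pieces. A long path that avoids $P$ and $Q$, which they call \emph{loose}, lets the moving path travel freely once it gets there. The difficulty in combining these facts is that a loose path may exist and yet be out of reach. They resolve it by exploration. They grow a reachable set one vertex at a time, run an algorithm for bounded tree-depth on each candidate vertex, and look for a loose path after each success, until one appears or the set is inescapable. If necessary they repeat the exploration from $Q$, and they then distinguish cases according to the two outcomes.

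We show that the graph can be shrunk without knowing what is reachable. The proof has two steps:
\begin{enumerate}
\item Any set of vertices that lie on loose paths, reachable or not, can be replaced by a single path of length $2k$ without changing the answer. We do this once, to the deep vertices of a depth-first search tree.
\item The rest of the same tree is shallow, and one bottom-up pass prunes it to a size bounded in terms of $k$.
\end{enumerate}
The exploration, its repetition, and the final case analysis all disappear. So do the subroutines that the earlier proof calls for computing tree-depth decompositions, testing isomorphism of labeled trees, and finding paths of a given length. We use only depth-first and breadth-first search, and the running time becomes linear for fixed $k$.

\subsection{Related work}

Loose paths and the deletion of equivalent pieces both come from Demaine et al.~\cite{DEHJLUU}. Our Lemmas~\ref{lem:loose} and~\ref{lem:copies} are versions of their lemmas, proved here in full. They also use a depth-first search forest of the graph without $P$ and $Q$, to bound the tree-depth when there is no loose path. What is new is Lemma~\ref{lem:collapse}, which makes that forest sufficient for every input.

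The use of depth-first search to obtain either a long path or a shallow decomposition goes back to Fellows and Langston~\cite{FL} and Bodlaender~\cite{Bod}. Removing repeated subtrees from a shallow decomposition is also standard; see Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO} and, for reconfiguration, Wrochna~\cite{Wro}. Bumpus et al.~\cite{TLFPT} combine the two techniques in a general ``depth and prune'' method for linear-time kernelization. In their setting a deep search tree settles the instance, whereas in ours it does not.

For a path that may only move forwards, Gupta, Sa'ar, and Zehavi~\cite{GSZ} give a $k^{O(k)}n^{O(1)}$-time algorithm based on color-coding. They also reduce the treewidth of an instance by contracting edges inside a large wall, which is a precedent for shrinking a region where the path has room to move.

\section{Preliminaries}

\subsection{Moves and time reversal}

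Graphs are finite, simple, and undirected. The \emph{length} of a path is its number of edges, and we identify a path with its reversal.

\begin{definition}
Fix $k\ge1$. A \emph{position} in a graph $G$ is a simple path of length $k$. A \emph{move} takes a position $v_0v_1\dots v_k$, read from either end, to a position $v_1\dots v_kw$; the case $w=v_0$ is allowed. A position $A$ can \emph{reach} a position $B$ if some sequence of moves takes $A$ to $B$. It can \emph{visit} a vertex $v$ if it can reach a position containing $v$. An \emph{instance} $(G,P,Q)$ asks whether position $P$ can reach position $Q$ in $G$.
\end{definition}

Every move can be undone by a move, so reachability is an equivalence relation, and $P$ and $Q$ play symmetric roles. A move brings at most one new vertex into the position, and that vertex is an endpoint. Any two positions contained in a common simple path can reach each other, by \emph{sliding} along that path.

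\subsection{Depth-first search}

A depth-first search finds, in linear time, a rooted spanning forest of a graph such that every edge of the graph joins a vertex to one of its ancestors. We join the roots to an artificial root $\rho$, which is not a vertex of the graph, and call the result a \emph{search tree}. The node $\rho$ has depth $0$ and its children have depth $1$.

\section{Parameterized by path length}

We give two reductions that preserve the answer to an instance, and then apply them to the deep and shallow parts of a search tree.

\subsection{Collapsing loose paths}

\begin{definition}
A \emph{loose path} of $(G,P,Q)$ is a simple path of length $2k$ that has no vertex in common with $P$ or $Q$. A vertex is \emph{loose} if it lies on a loose path.
\end{definition}

\begin{lemma}\label{lem:loose}
If $G$ is connected, and each of $P$ and $Q$ can visit a loose vertex, then $P$ can reach $Q$.
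\end{lemma}

\begin{proof}
Let $R$ be a loose path. Each vertex $u$ of $R$ splits it into two subpaths ending at $u$. Let $R_u$ be one of them that has length at least $k$.

(a) \emph{If $P$ or $Q$ can visit a vertex of $R$, then it can reach every position in $R$.} Stop the sequence of moves at the first position $A$ that meets $R$. The sequence began outside $R$, so $A$ meets $R$ only in its new endpoint $u$. Thus $A\cup R_u$ is a simple path. Slide along it into $R_u$, and then along $R$.

(b) \emph{If $P$ can reach every position in $R$, then it can visit every vertex $v$ of $G$.} Let $W$ be a shortest path from $R$ to $v$. It meets $R$ only in its first vertex $u$, so $R_u\cup W$ is a simple path. Slide along it from a position in $R_u$ to one containing $v$.

By (a) and (b), $P$ can visit every vertex of $G$. Let $R'$ be a loose path with a vertex that $Q$ can visit. By (a), both $P$ and $Q$ can reach every position in $R'$, so they can reach each other.\qed
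\end{proof}

\begin{lemma}\label{lem:collapse}
Let $G$ be connected, and let $X$ be a nonempty set of loose vertices of $(G,P,Q)$. Form $G'$ from $G-X$ by adding a new path $Z$ of length $2k$, and joining one endpoint of $Z$ to every vertex of $G-X$ that had a neighbor in $X$. Then $(G,P,Q)$ and $(G',P,Q)$ have the same answer.
\end{lemma}

\begin{proof}
The graph $G'$ is connected, and $Z$ is a loose path in it. Both $P$ and $Q$ lie in the common subgraph $H=G-X=G'-V(Z)$. A position in $H$ has a move into $X$ in $G$ exactly when one of its endpoints has a neighbor in $X$, which is exactly when it has a move into $Z$ in $G'$. Until it makes such a move, a sequence starting from $P$ stays in $H$. Hence $P$ can visit a vertex of $X$ in $G$ if and only if it can visit a vertex of $Z$ in $G'$, and likewise for $Q$.

If both $P$ and $Q$ can make these visits, then both answers are yes, by Lemma~\ref{lem:loose}. Otherwise one of them cannot leave $H$ in either graph, and both answers equal the answer to $(H,P,Q)$.\qed
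\end{proof}

\subsection{Deleting copies}

Call two disjoint vertex sets \emph{copies} of each other if some automorphism of the graph exchanges them and fixes every other vertex.

\begin{lemma}\label{lem:copies}
Let $X,Y_1,\dots,Y_{k+2}$ be pairwise disjoint vertex sets that avoid $P$ and $Q$, and suppose that each $Y_i$ is a copy of $X$. Then $(G,P,Q)$ and $(G-X,P,Q)$ have the same answer.
\end{lemma}

\begin{proof}
Every move in $G-X$ is a move in $G$. Conversely, let $P=A_0,A_1,\dots,A_t=Q$ be the positions along a sequence of moves in $G$, and suppose that $A_j$ is the first to meet $X$. The position $A_{j-1}$ has only $k+1$ vertices, so it avoids some $Y_i$. So does $A_j$, because its only new vertex is in $X$. Apply the automorphism exchanging $X$ and $Y_i$ to each of $A_j,\dots,A_t$. It fixes $A_{j-1}$ and $Q$, so we again have a sequence of $t$ moves from $P$ to $Q$, and now its positions up to and including index $j$ avoid $X$. After at most $t$ repetitions, the whole sequence avoids $X$.\qed
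\end{proof}

\subsection{Fixed-parameter tractability}

\begin{theorem}
For a computable function $f$, the path reconfiguration decision problem for paths of length $k$, in graphs with $n$ vertices and $m$ edges, can be solved in time $f(k)\,(n+m)$. In particular, it is fixed-parameter tractable in $k$.
\end{theorem}

\begin{proof}
If $P$ and $Q$ lie in different components of $G$, answer no. Otherwise discard the other components, and compute a search tree $T$ of $G-V(P)-V(Q)$.

\medskip\noindent\emph{The deep part.}
Let $X$ be the set of vertices of depth greater than $2k$. Each of them forms a loose path with its $2k$ nearest proper ancestors. If $X$ is nonempty, replace it by a path $Z$ using Lemma~\ref{lem:collapse}, and delete it from $T$. Let $S$ consist of the vertices of $P$, $Q$, and $Z$ (if present), so that $|S|\le 4k+3$. Now $T$ has depth at most $2k$ and contains all vertices outside $S$, and every edge with no endpoint in $S$ joins a vertex to one of its ancestors. Deleting subtrees from both $T$ and the graph preserves these properties.

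\medskip\noindent\emph{The shallow part.}
For $d=2k-1,\dots,1,0$ in turn, process each node $v$ of depth $d$ as follows. Let $U$ consist of $S$ and the $d$ graph vertices on the tree path from $\rho$ to $v$. Then $|U|\le6k+2$. Fix an order on $U$. For each child $w$ of $v$, list in any order the set $X_w$ of vertices in the current subtree rooted at $w$. Record the adjacency matrix $M_w$ whose rows are indexed by $X_w$ and whose columns are indexed by $U$ followed by $X_w$.

All neighbors of $X_w$ lie in $U\cup X_w$, so $M_w$ describes every edge incident to $X_w$. If distinct children $w$ and $w'$ have the same matrix, then exchanging the $i$th vertices of $X_w$ and $X_{w'}$ for all $i$ is therefore an automorphism, and the two sets are copies. Whenever more than $k+2$ children have the same matrix, keep $k+2$ of their subtrees and delete the rest, one at a time. By Lemma~\ref{lem:copies}, the answer does not change.

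\medskip\noindent\emph{Size and time.}
Subtrees rooted at depth $2k$ have $b_{2k}=1$ node. Suppose that the processed subtrees rooted at depth $d+1$ have at most $b=b_{d+1}$ nodes each. The children of a node at depth $d$ then have at most $b\,2^{b(b+6k+2)}$ different matrices, so its processed subtree has at most
\[
b_d=1+(k+2)\,b^2\,2^{b(b+6k+2)}
\]
nodes. The final graph thus has at most $N=b_0+4k+3$ vertices, where $N$ is a computable function of $k$. We solve the instance by breadth-first search on its at most $N^{k+1}$ positions.

Finding $T$ and collapsing $X$ take linear time. There are at most $n$ matrices, and each adjacency list is scanned for at most $2k$ of them. Each matrix needs to be compared only with those of the siblings kept so far. The size of a matrix and the number of kept siblings are both bounded by computable functions of $k$, so the total time is $f(k)\,(n+m)$.\qed
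\end{proof}

The function $f$ obtained here is a tower of exponentials of height $O(k)$; the earlier reduction~\cite{DEHJLUU} likewise incurs an exponential at each level of its tree. Lemma~\ref{lem:collapse} need not preserve the minimum number of moves, so we make no claim about finding a shortest sequence, a question that Demaine et al.\ left open.

\end{document}
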